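\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[One energy identity for quartic NLS and half-wave]
{One energy identity for the quartic 2D NLS and 1D half-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ozawa and Visciglia on global existence for the quartic NLS on general planar domains and for the quartic half-wave equation on $\R$. Both follow from a single modified energy, which has one correction term and whose time derivative is one term. No fractional Leibniz rule and no regularization of the solution is needed.
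\end{abstract}

\maketitle

The purpose of this note is to simplify the argument by which Ozawa and Visciglia \cite{OV} extended the Br\'ezis--Gallou\"et method from cubic to quartic nonlinearities. We obtain both of their theorems, under the same hypotheses, from one elementary identity.

The first problem is
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+\Delta u=\lambda u|u|^3 & \text{in } \Omega,\\
u=0 & \text{on } \partial\Omega,\\
u(0)=\varphi\in H^2(\Omega)\cap H^1_0(\Omega),
\end{cases}
\end{equation}
with $\lambda=\pm1$. As in \cite{OV}, the open set $\Omega\subset\R^2$ is subject to two conditions:
\begin{itemize}
\item[(H1)] there is a linear extension operator that is bounded from $H^k(\Omega)$ to $H^k(\R^2)$ for both $k=1$ and $k=2$;
\item[(H2)] $\Delta$, with domain $H^2(\Omega)\cap H^1_0(\Omega)$, is self-adjoint in $L^2(\Omega)$.
\end{itemize}

The cubic equation on domains was solved globally by Br\'ezis and Gallou\"et \cite{BG}. M.~Tsutsumi \cite{T} reached the quartic power for smoother data, and the extra regularity was removed in \cite{OV}. Strichartz estimates allow higher powers in many geometries (see e.g.\ \cite{BGT}), but we do not know of such estimates under (H1) and (H2) alone.

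By the standard local theory, recalled in Section \ref{secNLS}, problem \eqref{NLS} has a unique maximal solution $u\in\mathcal C([0,T_{max});H^2(\Omega)\cap H^1_0(\Omega))$. Its $H^2$ norm is unbounded if $T_{max}<\infty$.

\begin{thm}[Ozawa--Visciglia]\label{thmNLS}
Assume (H1) and (H2), and let $u$ be the maximal solution of \eqref{NLS}. If $T_{max}<\infty$, then $\sup_{[0,T_{max})}\|u(t)\|_{H^1(\Omega)}=\infty$.
\end{thm}

The second problem is the half-wave equation
\begin{equation}\label{HW}
\begin{cases}
i\partial_t u-|D_x|u=\lambda u|u|^3 & \text{in } \R,\\
u(0)=\varphi\in H^1(\R),
\end{cases}
\end{equation}
where $|D_x|$ is the Fourier multiplier with symbol $|\xi|$ and $\lambda=\pm1$. For the cubic case see \cite{KLR}. There is again a unique maximal solution $u\in\mathcal C([0,T_{max});H^1(\R))$, and its $H^1$ norm is unbounded if $T_{max}<\infty$.

\begin{thm}[Ozawa--Visciglia]\label{thmHW}
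Let $u$ be the maximal solution of \eqref{HW}. If $T_{max}<\infty$, then $\sup_{[0,T_{max})}\|u(t)\|_{H^{1/2}(\R)}=\infty$.
\end{thm}

Both equations have the form
\begin{equation}\label{eq}
i\partial_tu=Au+f(u),\qquad f(z)=\lambda z|z|^3,
\end{equation}
with $A=-\Delta$ or $A=|D_x|$. The associated Hamiltonian is
$$E(v)=\frac12\|A^{1/2}v\|_{L^2}^2+\frac\lambda5\|v\|_{L^5}^5 .$$
Let $W$ be the positive radial ground state of $AW+W=W^4$, on $\R^2$ in the first case and on $\R$ in the second. Its norms and its energy are taken over the whole space. The global existence results of \cite{OV} can then be stated together.

\begin{cor}\label{gwp}
In the setting of either theorem, $T_{max}=\infty$ if $\lambda=1$. The same holds if $\lambda=-1$ and
\begin{equation}\label{below}
\begin{aligned}
E(\varphi)\|\varphi\|_{L^2}^4&<E(W)\|W\|_{L^2}^4,\\
\|A^{1/2}\varphi\|_{L^2}\|\varphi\|_{L^2}^2&<\|A^{1/2}W\|_{L^2}\|W\|_{L^2}^2 .
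\end{aligned}
\end{equation}
\end{cor}

The overall strategy is that of \cite{OV}: correct $\|Au\|_{L^2}^2$ by lower order terms, so that its derivative costs only two powers of $\|u\|_{L^\infty}$. Write $(\cdot,\cdot)$ for the real scalar product of $L^2$. The energies in \cite{OV} begin with $\|Au\|_{L^2}^2+2(Au,f(u))$, and further corrections are designed for each equation. For \eqref{HW} this leads to three corrections and a derivative with seven terms, which are estimated with the help of the Kenig--Ponce--Vega inequality \cite{KPV}.

The method has since been reworked several times. Thirouin \cite{Th} treats cubic fractional equations on the circle with the same first correction and one more. Planchon, Tzvetkov and Visciglia \cite{PTV} treat NLS on manifolds by starting from $\|\partial_tu\|_{L^2}^2$, and keep a correction involving $\nabla|u|^2$. Bellazzini, Georgiev and Visciglia \cite[Appendix]{BGV} give a version for the quartic semirelativistic equation on $\R$, with smoother data, in $H^{3/2}$.

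Our observation is that with the coefficient $1$ in place of $2$, no further correction is needed:
\begin{equation}\label{identity}
\frac d{dt}\Big(\|Au\|_{L^2}^2+(Au,f(u))\Big)=\big(\partial_tu,\;f'(u)Au-Af(u)\big).
\end{equation}
It only remains to estimate how far $A$ is from obeying the first order chain rule. For $-\Delta$ this is calculus. For $|D_x|$ it is one application of the Cauchy--Schwarz inequality.

The other ingredient is the inequality of \cite{BG},
\begin{equation}\label{BG}
\|v\|_{L^\infty}\lesssim 1+\|v\|_{H^{d/2}}\sqrt{\ln(2+\|v\|_{H^d})},
\end{equation}
which we use on $\Omega$ with $d=2$ and on $\R$ with $d=1$. We recall its proof. On $\R^d$, splitting at $|\xi|=N\ge2$ and using Cauchy--Schwarz gives
$$\|\hat v\|_{L^1}\lesssim\sqrt{\ln N}\,\|v\|_{H^{d/2}}+N^{-d/2}\|v\|_{H^d},$$
and one takes $N=(2+\|v\|_{H^d})^2$. The case of $\Omega$ follows from (H1).

\section{Proof of Theorem \ref{thmNLS}}\label{secNLS}

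In this section $A=-\Delta$, $D(A)=H^2\cap H^1_0$, all spaces are taken over $\Omega$, and
$$(v,w)=\operatorname{Re}\int v\,\bar w\,dx .$$
We identify $\C$ with $\R^2$. Then $f$ is of class $C^3$ and is the gradient of $\lambda|z|^5/5$. In particular
\begin{equation}\label{f}
f'(z)\text{ is a real symmetric $2\times2$ matrix},\qquad |f''(z)|\lesssim|z|^2 .
\end{equation}
By (H1), the Sobolev and Gagliardo--Nirenberg inequalities
\begin{equation}\label{sob}
\|v\|_{L^8}\lesssim\|v\|_{H^1},\qquad \|\nabla v\|_{L^4}^2\lesssim\|v\|_{H^1}\|v\|_{H^2}
\end{equation}
pass from $\R^2$ to $\Omega$. By (H2) the operator $A$ is closed, so the open mapping theorem gives
\begin{equation}\label{graph}
\|v\|_{H^2}\lesssim\|v\|_{L^2}+\|Av\|_{L^2},\qquad v\in D(A).
\end{equation}

For $v\in H^2\subset L^\infty\cap W^{1,4}$ the chain rule reads
\begin{equation}\label{chain}
\partial_jf(v)=f'(v)\partial_jv,\qquad
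\partial_j\partial_kf(v)=f'(v)\partial_j\partial_kv+f''(v)[\partial_jv,\partial_kv].
\end{equation}
Since also $f(0)=0$, the map $f$ sends $D(A)$ into itself and is Lipschitz on bounded subsets of $D(A)$. For any self-adjoint $A$ and any such $f$, the contraction principle (see \cite{S}) gives a unique maximal solution
$$u\in\mathcal C([0,T_{max});D(A))\cap\mathcal C^1([0,T_{max});L^2)$$
of \eqref{eq} with $u(0)=\varphi\in D(A)$. It satisfies Duhamel's formula, and it is unbounded in $D(A)$ if $T_{max}<\infty$. This is the local theory mentioned above.

Our modified energy is
$$\mathcal E(u)=\|Au\|_{L^2}^2+(Au,f(u)).$$

\begin{lem}\label{lemid}
The function $t\mapsto\mathcal E(u(t))$ is $C^1$ on $[0,T_{max})$ and satisfies \eqref{identity}.
\end{lem}

\begin{proof}
Put $g=f(u)$, which is continuous with values in $D(A)$. Since $u$ is continuous in $L^\infty$ and $C^1$ in $L^2$, the function $g$ is also $C^1$ in $L^2$, with $\partial_tg=f'(u)\partial_tu$.

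By Duhamel's formula,
$$e^{itA}Au(t)=A\varphi-i\int_0^te^{isA}Ag(s)\,ds .$$
The right-hand side is $C^1$ in $L^2$, and $e^{itA}$ is unitary. Hence
\begin{equation}\label{one}
\frac d{dt}\|Au\|_{L^2}^2=2(iAu,Ag)=-2(\partial_tu,Ag),
\end{equation}
because $iAu=-\partial_tu-ig$ and $(ig,Ag)=0$.

By the symmetry of $A$, the increment of $(Au,g)$ between $t$ and $t+h$ equals
$$\big(u(t+h)-u(t),Ag(t)\big)+\big(Au(t+h),g(t+h)-g(t)\big).$$
Divide by $h$ and let $h\to0$. As $f'(u)$ is symmetric, we find
\begin{equation}\label{two}
\frac d{dt}(Au,g)=(\partial_tu,Ag)+(Au,f'(u)\partial_tu)=\big(\partial_tu,\;Ag+f'(u)Au\big).
\end{equation}
The sum of \eqref{one} and \eqref{two} is \eqref{identity}, whose right-hand side is continuous in $t$.
\end{proof}

The use of Duhamel's formula in place of a regularization follows Ozawa \cite{O}.

\begin{lem}\label{lemNLS}
For every $v\in D(A)$,
$$\|Af(v)-f'(v)Av\|_{L^2}\lesssim\|v\|_{L^\infty}^2\|v\|_{H^1}\|v\|_{H^2}.$$
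\end{lem}

\begin{proof}
By \eqref{chain} and \eqref{f} we have $|\Delta f(v)-f'(v)\Delta v|\lesssim|v|^2|\nabla v|^2$ almost everywhere. Take the $L^2$ norm and use \eqref{sob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNLS}]
Suppose that $U=\sup_{[0,T_{max})}\|u(t)\|_{H^1}$ is finite. We must show that $T_{max}=\infty$. The constants $M$ and $C$ below may depend on $U$, but not on $t$.

By \eqref{sob}, $\|f(u)\|_{L^2}=\|u\|_{L^8}^4\le M$. Therefore
$$y(t):=\mathcal E(u(t))+M^2+2\ \ge\ \tfrac12\|Au(t)\|_{L^2}^2+2 .$$
From \eqref{graph}, \eqref{eq} and \eqref{BG} we obtain, in this order,
$$\|u\|_{H^2}\le C\sqrt y,\qquad\|\partial_tu\|_{L^2}\le C\sqrt y,\qquad\|u\|_{L^\infty}^2\le C\ln y .$$
Lemmas \ref{lemid} and \ref{lemNLS} now give
$$y'\le C\,\|\partial_tu\|_{L^2}\|u\|_{L^\infty}^2\|u\|_{H^2}\le C\,y\ln y ,$$
so that $\ln y(t)\le e^{Ct}\ln y(0)$. If $T_{max}$ were finite, $u$ would stay bounded in $D(A)$ on $[0,T_{max})$, contrary to the local theory.
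\end{proof}

\section{The half-wave equation}

Now $A=|D_x|$, $D(A)=H^1$, and all spaces are taken over $\R$. Since $H^1\subset L^\infty$ and $\partial_xf(v)=f'(v)\partial_xv$, the map $f:D(A)\to D(A)$ is again Lipschitz on bounded sets. The local theory and Lemma \ref{lemid} used only this fact, the self-adjointness of $A$, the embedding $D(A)\subset L^\infty$ and the symmetry of $f'$. They therefore hold unchanged, and only Lemma \ref{lemNLS} has to be replaced.

We use two classical formulas. The first is $|D_x|=\mathcal H\partial_x$, where $\mathcal H$ is the Hilbert transform, given for $w\in L^2$ and almost every $x$ by
$$\mathcal Hw(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{w(y)}{x-y}\,dy .$$
The second is
\begin{equation}\label{gagliardo}
\iint\frac{|v(x)-v(y)|^2}{|x-y|^2}\,dx\,dy=2\pi\big\||D_x|^{1/2}v\big\|_{L^2}^2 ,
\end{equation}
which follows from Plancherel's theorem and $\int|e^{ih\xi}-1|^2h^{-2}\,dh=2\pi|\xi|$.

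\begin{lem}\label{lemHW}
For every $v\in H^1$,
$$\|Af(v)-f'(v)Av\|_{L^2}\lesssim\|v\|_{L^\infty}^2\|v\|_{H^{1/2}}\|v\|_{H^1}.$$
\end{lem}

\begin{proof}
The function to be estimated is $r=\mathcal H\big(f'(v)\partial_xv\big)-f'(v)\mathcal H\partial_xv$, that is,
$$r(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f'(v(y))-f'(v(x))}{x-y}\,\partial_yv(y)\,dy .$$
By \eqref{f}, $|f'(v(y))-f'(v(x))|\lesssim\|v\|_{L^\infty}^2|v(y)-v(x)|$. The Cauchy--Schwarz inequality thus gives, for almost every $x$,
$$|r(x)|^2\lesssim\|v\|_{L^\infty}^4\|\partial_xv\|_{L^2}^2\int\frac{|v(x)-v(y)|^2}{|x-y|^2}\,dy .$$
Integrate in $x$ and use \eqref{gagliardo}.
\end{proof}

This is the classical computation showing that the commutator of $\mathcal H$ with an $H^{1/2}$ function is Hilbert--Schmidt (see \cite{P}). An analogue of the lemma on the circle, with $|z|^2$ in place of $f(z)$, is proved by Fourier series in \cite{Th}.

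\begin{proof}[Proof of Theorem \ref{thmHW}]
Suppose that $\sup_{[0,T_{max})}\|u(t)\|_{H^{1/2}}$ is finite. Since $H^{1/2}\subset L^8$, we have $\|f(u)\|_{L^2}\le M$, and again
$$y:=\mathcal E(u)+M^2+2\ \ge\ \tfrac12\|Au\|_{L^2}^2+2 .$$
From $\|Au\|_{L^2}=\|\partial_xu\|_{L^2}$, \eqref{eq} and \eqref{BG} we obtain
$$\|u\|_{H^1}\le C\sqrt y,\qquad\|\partial_tu\|_{L^2}\le C\sqrt y,\qquad\|u\|_{L^\infty}^2\le C\ln y .$$
Lemmas \ref{lemid} and \ref{lemHW} give $y'\le Cy\ln y$, so $\ln y(t)\le e^{Ct}\ln y(0)$. Thus $\|u\|_{H^1}$ cannot blow up in finite time, and $T_{max}=\infty$.
\end{proof}

\begin{remark}
Neither proof uses gauge invariance. Both theorems hold for every $f=\nabla F$ with $F\in C^4(\R^2;\R)$, $f(0)=0$ and $|f''(z)|\lesssim1+|z|^2$. One replaces $\|v\|_{L^\infty}^2$ by $1+\|v\|_{L^\infty}^2$ in Lemmas \ref{lemNLS} and \ref{lemHW}, and uses $|f(z)|\lesssim|z|+|z|^4$ to bound $\|f(u)\|_{L^2}$.
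\end{remark}

\section{Proof of Corollary \ref{gwp}}

We use the usual continuity argument, as in \cite{HR} and \cite{OV}. Mass and energy are conserved. Indeed, differentiating $(Au,u)$ as in \eqref{two}, we have
$$\frac d{dt}\|u\|_{L^2}^2=2(iu,Au+f(u))=0,\qquad
\frac d{dt}E(u)=(Au+f(u),\partial_tu)=(i\partial_tu,\partial_tu)=0 .$$
By Theorems \ref{thmNLS} and \ref{thmHW} it is therefore enough to bound $\|A^{1/2}u\|_{L^2}^2$. If $\lambda=1$, this quantity is at most $2E(\varphi)$.

Let $\lambda=-1$. We may assume $\varphi\ne0$. The ground state $W$ attains the best constant $K$ in
\begin{equation}\label{GN}
\|v\|_{L^5}^5\le K\|A^{1/2}v\|_{L^2}^3\|v\|_{L^2}^2 ;
\end{equation}
see \cite{W,K} for $H^1(\R^2)$ and \cite{FL} for $H^{1/2}(\R)$. Extension by zero shows that the planar inequality also holds on $H^1_0(\Omega)$, with the same $K$. Set
$$X(v)=\|A^{1/2}v\|_{L^2}\|v\|_{L^2}^2,\qquad p(s)=\frac{s^2}2-\frac{Ks^3}5 .$$
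Then \eqref{GN} gives $E(v)\|v\|_{L^2}^4\ge p(X(v))$, with equality for $v=W$. If $X(u(t))=X(W)$ for some $t$, it would follow that
$$E(\varphi)\|\varphi\|_{L^2}^4=E(u(t))\|u(t)\|_{L^2}^4\ge p(X(W))=E(W)\|W\|_{L^2}^4 ,$$
contrary to the first condition in \eqref{below}. By the second condition, the continuous function $X(u(t))$ starts below $X(W)$, so it stays below $X(W)$. Since $\|u(t)\|_{L^2}=\|\varphi\|_{L^2}>0$, this bounds $\|A^{1/2}u(t)\|_{L^2}$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BGV} J. Bellazzini, V. Georgiev, N. Visciglia, \emph{Long time dynamics for semirelativistic NLS and half wave in arbitrary dimension}, arXiv:1611.04823.

\bibitem{BG} H. Br\'ezis, T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

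\bibitem{FL} R. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{HR} J. Holmer, S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 282 (2008), 435--467.

\bibitem{KPV} C. Kenig, G. Ponce, L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KLR} J. Krieger, E. Lenzmann, P. Rapha\"el, \emph{Nondispersive solutions to the $L^2$-critical half-wave equation}, Arch. Ration. Mech. Anal. 209 (2013), 61--129.

\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. 105 (1989), 243--266.

\bibitem{O} T. Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations 25 (2006), 403--408.

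\bibitem{OV} T. Ozawa, N. Visciglia, \emph{An improvement on the Br\'ezis--Gallou\"et technique for 2D NLS and 1D half-wave equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1069--1079; arXiv:1403.7443.

\bibitem{P} V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{PTV} F. Planchon, N. Tzvetkov, N. Visciglia, \emph{On the growth of Sobolev norms for NLS on $2d$ and $3d$ manifolds}, arXiv:1607.08903.

\bibitem{S} I. Segal, \emph{Non-linear semi-groups}, Ann. of Math. 78 (1963), 339--364.

\bibitem{Th} J. Thirouin, \emph{On the growth of high Sobolev norms for certain one-dimensional Hamiltonian PDEs}, arXiv:1506.04181.

\bibitem{T} M. Tsutsumi, \emph{On smooth solutions to the initial-boundary value problem for the nonlinear Schr\"odinger equation in two space dimensions}, Nonlinear Anal. 13 (1989), 1051--1056.

\bibitem{W} M. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

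\end{thebibliography}

\end{document}
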